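\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Additive Guarantees for the Steiner $k$-Edge Connected Subgraph\\
and Symmetric Supermodular Covering Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Steiner $k$-edge connected subgraph problem asks for a cheapest subgraph
that has $k$ edge-disjoint paths between any two of $t$ given terminals. When
every vertex is a terminal, it is known that connectivity $k-O(1)$ can be
bought at no more than the cost of the linear programming relaxation. Kumar
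and Swamy~\cite{KS25} asked whether more general network design problems admit
such additive guarantees. We give two positive answers, both at the cost of
the relaxation and without duplicating edges. First, every symmetric crossing
supermodular requirement can be met up to an additive $6$; no parity condition
is needed. This covers hypergraph, Steiner and element connectivity
augmentation by edges between terminals. Second, if every edge of positive cost
has at least one terminal end, as in quasi-bipartite graphs, then we obtain
Steiner connectivity $k-O(\log t)$.

Our algorithms grow a single laminar family of tight cuts and discard every
constraint that crosses it. We show that the error on a discarded cut is
bounded by the errors on six cuts that do not cross the family. We also show
that a logarithmic loss is unavoidable once hyperedges of size three can be
bought.
\end{abstract}

\section{Introduction}

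An instance of the {\em Steiner $k$-edge connected subgraph} (Steiner $k$-ECS)
problem consists of an undirected multigraph $G=(V,E)$ with costs
$c:E\to\mathbb{Q}_{\ge0}$, a set $T\subseteq V$ of $t\ge2$ {\em terminals}, and
an integer $k$. The other vertices are {\em Steiner vertices}. We look for a
subgraph of minimum cost in which any two terminals are joined by $k$
edge-disjoint paths; each edge may be bought only once. The case $T=V$ is the
{\em $k$-edge connected spanning subgraph} ($k$-ECSS) problem. A second
generalization of $k$-ECSS is the {\em symmetric supermodular covering}
problem, where every cut $\delta(S)$ must contain $f(S)$ chosen edges, for a
given symmetric crossing supermodular function $f$. Its unweighted version on
the complete graph was solved by Bencz\'ur and Frank~\cite{BF99}, extending the
work of Bang-Jensen and Jackson~\cite{BJ99} on hypergraph connectivity
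augmentation.

Jain's iterated rounding~\cite{Jai01} gives a $2$-approximation for both
weighted problems. Hershkowitz, Klein and Zenklusen~\cite{HKZ24} showed that,
for $k$-ECSS, the factor $2$ can be traded for an additive loss in
connectivity: they find a $(k-10)$-edge connected subgraph that costs no more
than the LP optimum. The loss was reduced to $4$ by Nutov and
Cohen~\cite{NC25}, and to $2$ for even $k$ and $3$ for odd $k$ by Kumar and
Swamy~\cite{KS25} (see also~\cite{Nut25}). These results handle Steiner
vertices if edges can be duplicated, because Steiner vertices can then be
eliminated~\cite{HKZ24}. The argument of Kumar and Swamy applies to symmetric
crossing supermodular functions of {\em even parity}, meaning that
$f(A)+f(B)+f(A\cup B)$ is even for disjoint $A,B$. A single hyperedge, or a
Steiner vertex of degree three, can destroy this property, and the variant of
their algorithm that does not use parity pays a factor $3/2$ in cost. They ask
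whether similar additive guarantees hold for more general survivable network
design problems.

\subsection{Our Results}

Our first result removes the parity condition.

\begin{theorem}\label{thm:super}
Let $f$ be an integer-valued symmetric crossing supermodular function on $V$,
given by a value oracle, and suppose that the linear program
\[
\min\{c^{\top}x:\ x(\delta(S))\ge f(S)\ \ \forall\,\emptyset\ne S\subsetneq V,\ \
x\in[0,1]^E\}
\]
is feasible. There is a polynomial time algorithm that finds $H\subseteq E$, of
cost at most the optimum of this program, such that
$|H\cap\delta(S)|\ge f(S)-6$ for all $\emptyset\ne S\subsetneq V$.
\end{theorem}

\begin{corollary}\label{cor:aug}
Suppose that a network containing the terminals is given for free, and that the
edges on sale join pairs of terminals. For each of the following requirements,
connectivity $k-6$ can be achieved in polynomial time at no more than the LP
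cost of connectivity $k$:
(i) edge connectivity of a hypergraph on $T$;
(ii) edge connectivity between the terminals of a graph;
(iii) element connectivity between the terminals of a graph, where paths may
share neither edges nor Steiner vertices.
\end{corollary}

For (iii), iterated rounding gives connectivity $k$ at twice the LP
cost~\cite{FJW06}. Next, we let edges at Steiner vertices have a cost as well.

\begin{theorem}\label{thm:steiner}
Consider a feasible instance of Steiner $k$-ECS in which every edge of positive
cost has at least one end in $T$. There is a polynomial time algorithm that
finds a subgraph, of cost at most the LP optimum, in which any two terminals are
joined by at least $k-45\lceil\log_2(4t)\rceil$ edge-disjoint paths.
\end{theorem}

This class contains the quasi-bipartite graphs of Rajagopalan and
Vazirani~\cite{RV99}; its rooted directed analog was studied by
Nutov~\cite{Nut20}. As far as we know, no guarantee of the form $k-o(k)$ at the
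LP cost was available for it. Some restriction is necessary: if edges between
Steiner vertices have positive cost, then the loss can be $k/6$ already for
three terminals (Remark~\ref{rem:triangles}).

Like the earlier algorithms, ours repeatedly compute an extreme point and use
its sparsity to relax a constraint. The difficulty in~\cite{HKZ24,KS25} is that
tight cuts must still be uncrossed after some constraints have been relaxed,
and this is where parity is used. We never uncross two crossing cuts of the
terminal set. When a cut becomes tight, we add it to a laminar family, keep its
value close to the requirement {\em from both sides}, and discard all cuts that
cross it. Lemma~\ref{lem:local} shows that the discarded cuts are nearly
satisfied, however many members of the family they cross. This lemma is related
to the analysis of contracted sets in~\cite{HKZ24}, which also derives lower
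bounds on some cuts from upper bounds on others. Near minimum cuts have also
been reduced to a laminar family in the context of thin trees~\cite{KOY26}.
Our constants do not improve on~\cite{KS25} for $k$-ECSS itself.

Finally, we show that Theorem~\ref{thm:super} does not extend from buying edges
to buying hyperedges.

\begin{theorem}\label{thm:lower}
For every $k=3^d$, there is a hypergraph with $3k+1$ vertices, hyperedges of
size at most three and costs in $\{0,1\}$, for which the LP relaxation of
$k$-edge connectivity is feasible, but every spanning subhypergraph of cost at
most the LP optimum has edge connectivity at most $k-d/6$.
\end{theorem}

A hyperedge of size three behaves like a Steiner vertex of degree three that is
bought together with its edges. Theorem~\ref{thm:steiner} extends to such
hyperedges (Remark~\ref{rem:hyper}), so in that setting the worst-case loss is
$\Theta(\log t)$.

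\subsection{Notations}

We write $\delta(S)$ for the set of edges with exactly one end in $S$, and
$x(F):=\sum_{e\in F}x_e$. An edge $e$ is {\em fractional} if $0<x_e<1$. The LP
relaxation of Steiner $k$-ECS is
\[
\begin{array}{llll}
\mbox{(LP-ECS)}\quad & \mbox{minimize} & c^{\top}x \\[2pt]
& \mbox{subject to} & x(\delta(S))\ge k & \forall S\subseteq V
  \mbox{ with } \emptyset\ne S\cap T\ne T,\\[2pt]
& & 0\le x_e\le 1 & \forall e\in E.
\end{array}
\]

Two subsets $X,Y$ of a ground set $U$ {\em overlap} if $X\cap Y$, $X\setminus Y$
and $Y\setminus X$ are nonempty. They {\em cross} if, in addition,
$X\cup Y\ne U$. A family is {\em laminar} if no two members overlap. We view a
laminar family of nonempty sets as a forest under inclusion. It has fewer than
$2|U|$ members and, unless it is empty, more leaves than members with two or
more children.

A function $f$ on the nonempty proper subsets of $U$ is {\em symmetric} if
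$f(X)=f(U\setminus X)$. It is {\em crossing supermodular} if, for all crossing
$X,Y$,
\begin{equation}\label{eq:sup}
f(X)+f(Y)\le f(X\cap Y)+f(X\cup Y).
\end{equation}
If $f$ has both properties, then replacing $Y$ by its complement gives, for all
crossing $X,Y$,
\begin{equation}\label{eq:neg}
f(X)+f(Y)\le f(X\setminus Y)+f(Y\setminus X).
\end{equation}
Subtracting a symmetric submodular function, such as a cut function, preserves
both properties.

Fix a root $r\in U$, and let $\cL$ be a laminar family of nonempty subsets of
$U\setminus\{r\}$. A nonempty set $X\subseteq U\setminus\{r\}$ is {\em open} if
$X\notin\cL$ and $X$ overlaps no member of $\cL$.

\section{An Algorithm for Symmetric Supermodular Covering}\label{sec:super}

This section proves Theorem~\ref{thm:super}. We begin with the lemma that lets
us discard constraints. It will be applied to the {\em deficiency} $D$ of the
output, that is, the requirement of a cut minus its value.

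\begin{lemma}\label{lem:local}
Let $D$ be a symmetric crossing supermodular function on $U$, let $\cL$ be a
laminar family of nonempty subsets of $U\setminus\{r\}$, and let $\alpha\ge0$.
Suppose that $|D(X)|\le\alpha$ for all $X\in\cL$, and $D(X)\le\alpha$ for all
open $X$. Then $D(X)\le3\alpha$ for all $\emptyset\ne X\subsetneq U$.
\end{lemma}

\begin{proof}
Call the members of $\cL$ and their complements {\em sides}. No two sides
cross. If $X$ crosses no side, then $X$ or its complement is open or belongs to
$\cL$, so $D(X)\le\alpha$.

Suppose that $X$ crosses a side, and let $A$ be an inclusion-minimal side that
it crosses. Then $X$ also crosses $U\setminus A$, so there is an
inclusion-minimal side $B\subseteq U\setminus A$ that $X$ crosses.

We claim that the four sets $A\cap X$, $A\setminus X$, $B\cap X$, $B\setminus X$
cross no side. Assume that $Y\in\{A\cap X,A\setminus X\}$ crosses a side $R$.
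Both $R$ and its complement meet $Y$, and hence meet $A$. Since $R$ and $A$ do
not cross, one of them is a proper subset of $A$; say $R\subsetneq A$. As $R$
crosses $Y$, it meets both $A\cap X$ and $A\setminus X$. Its complement contains
$U\setminus A$, which meets both $X$ and $U\setminus X$. Thus $X$ crosses $R$,
contrary to the choice of $A$. The argument for $B$ is the same. Therefore $D$
is at most $\alpha$ on each of the four sets.

Let $X_1:=X\cup A$ and $X_2:=X_1\setminus B$. We have
\begin{align*}
D(X)+D(A)&\le D(A\cap X)+D(X_1),\\
D(X_1)+D(B)&\le D(X_2)+D(B\setminus X),\\
D(X)+D(X_2)&\le D(B\cap X)+D(A\setminus X).
\end{align*}
The first inequality is \eqref{eq:sup}. For the second, note that $X_1$ and $B$
overlap. If they cross, it is \eqref{eq:neg}. Otherwise $X_2=U\setminus B$ and
$B\setminus X=U\setminus X_1$, and equality holds by symmetry. The third is
\eqref{eq:neg} for $X$ and $X_2$. These sets cross, since their differences are
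$B\cap X$ and $A\setminus X$, both contain $A\cap X$, and both avoid
$B\setminus X$. Adding the three inequalities gives
\[
2D(X)\le D(A\cap X)+D(A\setminus X)+D(B\cap X)+D(B\setminus X)-D(A)-D(B)\le6\alpha.
\qedhere
\]
\end{proof}

We also need the sparsity of a point that is determined by a laminar family.
This is Jain's counting argument~\cite{Jai01}, in the form used for additive
guarantees in~\cite{KPP14,HKZ24,KS25}. We include the short proof.

\begin{lemma}\label{lem:token}
Let $x\in[0,1]^E$ have a nonempty set $F$ of fractional edges. Let $\cA$ be a
laminar family such that $x(\delta(S))$ is an integer for all $S\in\cA$, and
such that the characteristic vectors of the sets $\delta(S)\cap F$, $S\in\cA$,
span $\mathbb{R}^F$. Then $1\le|\delta(S)\cap F|\le3$ for some $S\in\cA$.
\end{lemma}

\begin{proof}
Choose $\cB\subseteq\cA$ whose vectors form a basis, and suppose that
$|\delta(S)\cap F|\ge4$ for all $S\in\cB$. Assign each end of an edge of $F$ to
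the smallest member of $\cB$ containing it, if there is one. A leaf receives at
least four ends. If $S$ has a single child $S'$, then $\delta(S)\cap F$ and
$\delta(S')\cap F$ differ by linear independence. They cannot differ in just one
edge, since its value would then be an integer. So $S$ receives at least two
ends. There are more leaves than members with two or more children, so more than
$2|\cB|=2|F|$ ends are assigned, a contradiction.
\end{proof}

We can now give the algorithm. Here $U=V$. We maintain a laminar family $\cL$
and a subfamily $\cA$ of {\em active} sets. An edge is {\em fixed} as soon as
its value is integral, and it keeps that value afterwards. In each iteration we
minimize $c^{\top}x$ over the vectors $x\in[0,1]^E$ that agree with the fixed
values and satisfy
\begin{equation}\label{eq:lp1}
x(\delta(S))=f(S)\quad\forall S\in\cA,\qquad\qquad
x(\delta(S))\ge f(S)\quad\forall\mbox{ open }S.
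\end{equation}

\begin{algorithm}[htb]
\caption{Symmetric Supermodular Covering}\label{alg:super}
\begin{algorithmic}[1]
\STATE Set $\cL:=\emptyset$ and $\cA:=\emptyset$.
\STATE Find an optimum extreme point $x$ of \eqref{eq:lp1}, and fix its integral
edges. If $x$ is integral, return it.
\STATE If some open set $S$ has $x(\delta(S))=f(S)$, add one such set to $\cL$
and $\cA$, and go to Step 2.
\STATE Otherwise, choose $S\in\cA$ such that $\delta(S)$ has between one and
three fractional edges. Remove $S$ from $\cA$, but not from $\cL$, and go to
Step 2.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
By symmetry, the first program solved is the one in the theorem. The current
point stays feasible after Steps 3 and 4, so the cost never increases. If Step 4
is reached, then no inequality of \eqref{eq:lp1} is tight. As $x$ is an extreme
point, its fractional coordinates are determined by the equations for $\cA$, and
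Lemma~\ref{lem:token} provides the set $S$. Each set enters $\cL$ once and leaves
$\cA$ at most once, so there are $O(|V|)$ iterations.

Let $z$ be the output, and let $D(S):=f(S)-z(\delta(S))$. For the final
families, $D(S)\le0$ if $S$ is open and $D(S)=0$ if $S\in\cA$. When a set $S$
left $\cA$, its cut had value $f(S)$ and contained $q\le3$ fractional edges. The
sum of their values was an integer between $1$ and $q-1$, and the sum of their
final values is between $0$ and $q$. Hence $|D(S)|\le2$.
Lemma~\ref{lem:local} with $\alpha=2$ shows that $D\le6$ everywhere.

It remains to implement Steps 2 and 3. By the ellipsoid method~\cite{GLS88}, it
suffices to minimize $x(\delta(S))-f(S)$ over the open sets. For
$P\in\cL\cup\{U\}$, partition $P$ into {\em pieces}: the maximal members of
$\cL$ properly contained in $P$, and the remaining single elements. A set
avoiding $r$ is open if and only if, for some $P$, it is a union of pieces of
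$P$ that omits a piece and contains either two pieces or a piece outside $\cL$.
We enumerate $P$, the omitted piece (which is $\{r\}$ if $P=U$), and the one or
two included pieces. Each choice leaves a family closed under union and
intersection, in which overlapping sets cross. On this family the objective is
submodular, so it can be minimized in polynomial time~\cite{GLS88}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aug}]
For $\emptyset\ne X\subsetneq T$, let $g(X)$ be the least number of hyperedges,
of edges, or of edges and Steiner vertices, respectively, whose removal
separates $X$ from $T\setminus X$ in the free network. In each case $g$ is
symmetric. It is also the value of a minimum cut between $X$ and $T\setminus X$
in the usual auxiliary flow network, so it is submodular and can be computed in
polynomial time. By Menger's theorem, a set $H$ of edges between terminals
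achieves connectivity $k'$ if and only if $g(X)+|H\cap\delta(X)|\ge k'$ for all
$X$. Apply Theorem~\ref{thm:super} on the ground set $T$ with $f:=k-g$.
\end{proof}

\section{An Algorithm for Steiner $k$-ECS}\label{sec:steiner}

We turn to Theorem~\ref{thm:steiner}. The ground set is now $U=T$, so $r\in T$,
and all vertex sets below avoid $r$. We fix every edge of cost zero at value
$1$. Hence each fractional edge has at most one Steiner end.

The {\em trace} of $S\subseteq V$ is $S\cap T$. Given $x$, we call $S$
{\em lean} if it minimizes $x(\delta(S))$ among the sets with the same trace. We
again grow a laminar family $\cL$ of sets of terminals. For each $X\in\cL$ we
choose a {\em representative} $S_X\subseteq V$ with trace $X$. The
representatives will form a laminar family, and we force them to stay lean. The
constraints that do so have rank at most half the number of fractional edges,
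which leaves room for rounding.

\subsection{Lean Sets}

Fix $x\in[0,1]^E$, and let $F$ be its set of fractional edges. Let
$\chi(S)\in\mathbb{R}^F$ be the characteristic vector of $\delta(S)\cap F$. The
next lemma is the standard uncrossing step~\cite{Jai01}, applied only to sets
whose traces are already laminar.

\begin{lemma}\label{lem:uncross}
Let $\cN$ be a laminar family, and let $S$ and $R\in\cN$ be overlapping lean
sets whose traces do not overlap. There are lean sets $S'$ and $R'$, with the
same traces as $S$ and $R$ respectively, such that
\[
\chi(S)+\chi(R)=\chi(S')+\chi(R'),
\]
and each of $S',R'$ overlaps fewer members of $\cN$ than $S$ does.
\end{lemma}

\begin{proof}
If the traces are nested, let $S',R'$ be $S\cap R$ and $S\cup R$, in the order
that preserves the traces. If they are disjoint, let $S':=S\setminus R$ and
$R':=R\setminus S$. In both cases, each edge lies in at most as many of the cuts
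$\delta(S'),\delta(R')$ as of the cuts $\delta(S),\delta(R)$. Since $S$ and $R$
are lean, so are $S'$ and $R'$, and the two counts are equal for each edge of
positive value. Finally, as $\cN$ is laminar, a member of $\cN$ that overlaps
one of $S\cap R$, $S\cup R$, $S\setminus R$, $R\setminus S$ also overlaps $S$,
while $R$ overlaps none of them.
\end{proof}

\begin{lemma}\label{lem:rank}
Suppose that the representatives are lean and form a laminar family. For a lean
set $S$ with trace $X\in\cL$, let $v(S):=\chi(S)-\chi(S_X)$. These vectors span
a space of dimension at most $|F|/2$.
\end{lemma}

\begin{proof}
Extend the representatives to a maximal laminar family $\cN$ of lean sets with
traces in $\cL$. If a lean set $S$ with trace in $\cL$ overlaps no member of
$\cN$, then $S\in\cN$. If it overlaps $R\in\cN$, then Lemma~\ref{lem:uncross}
gives $v(S)=v(S')+v(R')-v(R)$. By induction on the number of overlapped members,
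the space is spanned by the vectors $v(S)$ with $S\in\cN$.

The members of $\cN$ with a given trace form a chain. So the space is spanned by
the vectors $\chi(S_2)-\chi(S_1)$, where $S_1\subsetneq S_2$ are consecutive in
one of these chains. Call $S_2\setminus S_1$ the {\em layer} of this pair. It
consists of Steiner vertices. Moreover, $S_2$ is the smallest member of $\cN$
containing any given vertex of the layer. Indeed, a smaller one would contain a
terminal of $S_1$, and would thus lie strictly between $S_1$ and $S_2$.
Therefore the layers are pairwise disjoint.

Each edge in the support of $\chi(S_2)-\chi(S_1)$ has an end in the layer. Since
$x(\delta(S_1))=x(\delta(S_2))$, this support cannot be a single fractional
edge. Thus every nonzero vector accounts for at least two Steiner ends of edges
of $F$, and no end is counted twice. There are at most $|F|$ such ends.
\end{proof}

\subsection{The Rounding Algorithm}

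Some representatives are {\em pinned}. When $S$ is pinned, we record the current
value $b_S:=x(\delta(S))$. In each iteration we minimize $c^{\top}x$ over the
vectors $x\in[0,1]^E$ that agree with the fixed values and satisfy
\begin{align}
x(\delta(S))&\ge k &&\mbox{for all $S$ whose trace is open},\label{eq:a}\\
x(\delta(S))&\ge x(\delta(S_X)) &&\mbox{for all $X\in\cL$ and all $S$ with trace $X$},\label{eq:b}\\
x(\delta(S))&=b_S &&\mbox{for all pinned $S$}.\label{eq:c}
\end{align}

The algorithm runs in phases $0,1,2,\dots$. In phase $0$, every representative
is pinned. Later we pin only a well-separated subfamily, as in Bohus's bound on
the discrepancy of permutations~\cite{Boh90}. Consider a phase $j\ge1$, and let
$F_j$ be the set of fractional edges at its start. The {\em distance} between
two vertex sets is the number of ends of edges of $F_j$ in their symmetric
difference. To {\em examine} a representative in phase $j\ge1$ means to pin it
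if its distance to $\emptyset$ and to every pinned set is at least $16$. To
examine it in phase $0$ means to pin it.

\begin{algorithm}[htb]
\caption{Steiner $k$-ECS}\label{alg:steiner}
\begin{algorithmic}[1]
\STATE Fix the edges of cost zero at $1$, set $\cL:=\emptyset$, and start phase $0$.
\STATE Find an optimum extreme point $x$ of \eqref{eq:a}--\eqref{eq:c}, and fix
its integral edges. If $x$ is integral, return it.
\STATE If \eqref{eq:a} is tight for some $S$, let $X:=S\cap T$. Find a lean set
$S_X$ with trace $X$ that overlaps no representative. Add $X$ to $\cL$, examine
$S_X$, and go to Step 2.
\STATE Otherwise, start the next phase: unpin all sets, examine the
representatives one by one, and go to Step 2.
\end{algorithmic}
\end{algorithm}

The set $S$ in Step 3 is lean, because \eqref{eq:a} holds for all sets with
trace $X$. The representatives are lean by \eqref{eq:b}, and $X$ overlaps none
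of their traces. So repeated use of Lemma~\ref{lem:uncross} turns $S$ into a
suitable set $S_X$, and $x(\delta(S_X))=k$ at this moment.

\begin{lemma}\label{lem:phases}
There are at most $p:=\lceil\log_2(4t)\rceil$ phases after phase $0$.
\end{lemma}

\begin{proof}
Suppose that a phase ends in Step 4 with $m$ pinned sets and a set $F$ of
fractional edges. No constraint \eqref{eq:a} is tight. By Lemma~\ref{lem:rank},
the tight constraints \eqref{eq:b} have rank at most $|F|/2$ on the coordinates
in $F$. Since $x$ is an extreme point, $|F|\le|F|/2+m$, that is, $|F|\le2m$.

In phase $0$ we have $m=|\cL|<2t$, so $|F_1|<4t$. In a phase $j\ge1$, assign
each end of an edge of $F_j$ to the smallest pinned set containing it, if there
is one. In the forest of pinned sets, a leaf is at distance at least $16$ from
$\emptyset$, and a set with a single child is at distance at least $16$ from
that child. Each of these sets receives at least $16$ ends, and they make up at
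least half of the forest. Hence $m\le2\cdot2|F_j|/16$, which gives
$|F_{j+1}|\le|F_j|/2$. So a phase $p+1$ would start with fewer than
$4t/2^p\le1$ fractional edges, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
The first program has the same optimum as (LP-ECS), and the current point stays
feasible after Steps 3 and 4. So the output $z$ costs at most the LP optimum.

The cut value of a representative does not change during phase $0$. In a phase
$j\ge1$, once $S_X$ has been examined, it is within distance $15$ of a set $R$
that is pinned or empty. The value $x(\delta(R))$ is constant for the rest of the
phase. The cuts $\delta(S_X)$ and $\delta(R)$ differ in at most $15$ edges of
$F_j$, and all edges outside $F_j$ are fixed. So $x(\delta(S_X))$ changes by at
most $15$ during the phase. By Lemma~\ref{lem:phases},
\begin{equation}\label{eq:drift}
|z(\delta(S_X))-k|\le15p\qquad\forall X\in\cL.
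\end{equation}

For $\emptyset\ne X\subsetneq T$, let $g(X)$ be the minimum $z$-value of a cut
that separates $X$ from $T\setminus X$. This function is symmetric and
submodular, so $D:=k-g$ is symmetric and crossing supermodular on $T$. By
\eqref{eq:a}, $D(X)\le0$ for every open $X$. For $X\in\cL$, we have
$g(X)=z(\delta(S_X))$ by \eqref{eq:b}, so $|D(X)|\le15p$ by \eqref{eq:drift}.
Lemma~\ref{lem:local} now gives $g\ge k-45p$ everywhere, and Menger's theorem
yields the paths.

There are $O(t)$ iterations. We separate \eqref{eq:b} by one minimum cut
computation for each $X\in\cL$. We separate \eqref{eq:a}, and test it for
tightness, by enumerating pieces as in Section~\ref{sec:super} and computing a
minimum cut with the pieces contracted. Each iteration multiplies the common
denominator of the data by at most a subdeterminant of a $\{0,\pm1\}$-matrix
with $|E|$ columns. Hence all numbers have polynomial length, and the algorithm
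runs in polynomial time.
\end{proof}

\begin{remark}\label{rem:hyper}
Suppose that hyperedges consisting of three terminals are also on sale. Let
$\delta(S)$ include those that meet both $S$ and its complement.
Lemmas~\ref{lem:uncross} and~\ref{lem:rank} are unaffected, since whether such a
hyperedge lies in $\delta(S)$ depends only on the trace of $S$. The set $F_j$
now has up to $3|F_j|$ ends, so we replace the threshold $16$ by $24$. The same
proof gives connectivity $k-69\lceil\log_2(4t)\rceil$.
\end{remark}

\section{A Lower Bound on the Additive Loss}

This section proves Theorem~\ref{thm:lower}. The instance is built from the
three permutations with which Newman, Neiman and Nikolov~\cite{NNN12} disproved
Beck's conjecture.

\subsection{Construction}

We define three orders $\sigma_1,\sigma_2,\sigma_3$ of a set of $3^d$
{\em items} recursively. For $d=0$ there is one item. For $d\ge1$, take three
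disjoint copies $B_1,B_2,B_3$ of the construction of depth $d-1$. The order
$\sigma_i$ lists $B_i$, then $B_{i+1}$, then $B_{i+2}$, with indices modulo $3$,
and it lists each copy in the $i$th order of that copy.

Let $k:=3^d$. The hypergraph has a vertex $r$, and vertices $u_{i,j}$ for
$1\le i\le3$ and $1\le j\le k$. Put $u_{i,k+1}:=r$. For $j\le k$, join $u_{i,j}$
to $u_{i,j+1}$ by a {\em bundle} of $k-\lfloor j/2\rfloor$ parallel edges of
cost $0$. The bundles form a tree with three legs. For each item $a$, add a
hyperedge $\{u_{1,j_1},u_{2,j_2},u_{3,j_3}\}$ of cost $1$, where $j_i$ is the
position of $a$ in $\sigma_i$.

\subsection{Lower Bounding the Loss}

We first bound the LP optimum. Give value $1$ to the edges of the bundles and
value $1/2$ to the hyperedges of the items. A cut that contains two bundles has
value at least $k$. A cut that contains just one is the cut of a set
$P_{i,j}:=\{u_{i,1},\dots,u_{i,j}\}$. It contains exactly the hyperedges of the
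first $j$ items of $\sigma_i$, so its value is
$k-\lfloor j/2\rfloor+j/2\ge k$. Thus the LP is feasible, and its optimum is at
most $k/2$.

To bound the connectivity of an integral solution, we use the following lemma.
We recall its proof for completeness.

\begin{lemma}[Newman et al.~\cite{NNN12}]\label{lem:perm}
Give each item a sign $\pm1$, and let $\Delta$ be the sum of the signs. Let $M$
be the sum, over the three orders, of the largest prefix sum, and let $M'$ be
defined likewise for suffixes; empty prefixes and suffixes are allowed. Then $M$
and $M'$ are at least $d+2+\Delta$ if $\Delta>0$, and at least $d+2+2\Delta$ if
$\Delta<0$.
\end{lemma}

\begin{proof}
Note that $\Delta$ is odd. A prefix sum is $\Delta$ minus a suffix sum, and vice
versa. So the bound for $\Delta<0$ follows from the bound for the opposite
signs, as $3\Delta+(d+2-\Delta)=d+2+2\Delta$. Assume $\Delta>0$ and use
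induction on $d$. For $d=0$, we have $M=M'=3$.

For $d\ge1$, let $\Delta_j$ and $M_j$ be the corresponding quantities for $B_j$.
In the three orders, $B_j$ is preceded by nothing, by $B_{j-1}$, and by both
other copies. Therefore
\[
M\ge M_j+2\Delta_{j-1}+\Delta_{j+1}.
\]
If at least two copies have positive sums, choose $j$ with
$\Delta_j,\Delta_{j-1}>0$. Then $M\ge d+1+\Delta+\Delta_{j-1}$. Otherwise choose
$j$ so that $\Delta_{j-1}$ is the only positive sum. Then
$M\ge d+1+2\Delta-\Delta_{j+1}$. In both cases $M\ge d+2+\Delta$. For $M'$,
exchange the roles of $j-1$ and $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a subhypergraph of cost at most $k/2$. Give sign $-1$ to the items
whose hyperedges it contains, and $+1$ to the others. Since $k$ is odd,
$\Delta\ge1$. By Lemma~\ref{lem:perm}, there are $i$ and $j\ge1$ such that the
first $j$ items of $\sigma_i$ have sum at least $(d+3)/3$. At most
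$j/2-(d+3)/6$ of these items are bought. So the cut of $P_{i,j}$ has size at
most
\[
k-\left\lfloor\frac j2\right\rfloor+\frac j2-\frac{d+3}{6}\le k-\frac d6.
\qedhere
\]
\end{proof}

\begin{remark}\label{rem:triangles}
The familiar triangle example for fractional edge covers shows that the
hypothesis of Theorem~\ref{thm:steiner} cannot be dropped. Take three terminals
and $k$ disjoint triangles of Steiner vertices, with edges of cost $1$. Join the
$i$th vertex of each triangle to the $i$th terminal by an edge of cost $0$.
Value $1/2$ on the triangle edges, and $1$ on the others, gives a solution of
(LP-ECS) of cost $3k/2$. In a triangle where $q$ edges are bought, at most $q+1$
vertices are incident to them. So a subgraph of cost at most $3k/2$ has at most
$5k/2$ such vertices, and some terminal has at most $5k/6$ edge-disjoint paths
to the other two.
\end{remark}

\section{Conclusion}

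We gave algorithms that pay no more than the LP optimum for Steiner $k$-ECS and
lose only an additive term in connectivity. The loss is at most $6$ if the edges
of positive cost have two terminal ends, and $O(\log t)$ if they have at least
one. If they may have none, it can be linear in $k$. The constant bound holds
for every symmetric crossing supermodular requirement.

We do not know whether the logarithm in Theorem~\ref{thm:steiner} is necessary
when only edges have costs; our lower bound needs hyperedges. It is also open
whether the constant in Theorem~\ref{thm:super} can be lowered to $2$, as it can
for functions of even parity.

\end{document}
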